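\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Coefficients of bounded nonvanishing functions]{An inverse Bernstein inequality and the coefficients of bounded nonvanishing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{30C50, 30H05, 41A17, 31A15.}
\keywords{Krzy\.z conjecture, inverse Bernstein inequalities, singular inner functions, Riesz potentials, polarization}

\begin{document}
\begin{abstract}
We prove that if $f(z)=\sum a_nz^n$ is analytic and $0<|f|\le 1$ in the unit disk, then $|a_n|<0.82$ for every $n\geq 1$. Krzy\.z conjectured that the best bound is $2/e=0.7357\ldots$, while the uniform bounds of Horowitz and Ermers both exceed $0.999$. The proof combines an inverse Bernstein inequality for the extremal functions with an estimate for Riesz potentials of unequal charges on the unit circle. The conjecture itself is not settled here.
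\end{abstract}

\maketitle

\section{Inverse Bernstein inequality for extremal functions}

Let $\mathcal B$ be the class of functions $f(z)=\sum_{k\ge0}a_kz^k$ that are analytic and satisfy $0<|f|\le1$ in the unit disk $\mathbb D$, and let
$$M_n:=\sup_{f\in\mathcal B}|a_n|\,,\qquad n\geq 1\,.$$
In 1968, Krzy\.z \cite{Kr-68} conjectured that $M_n=2/e$, the value given by
\begin{equation}\label{model}
F_n(z):=\exp\left(\frac{z^n-1}{z^n+1}\right)=\frac1e+\frac2e\,z^n+\cdots .
\end{equation}
This is known for $n\le5$ (see \cite{HSZ-77}, \cite{S-03}, and the account in \cite{MSUV-15}). For general $n$, Horowitz \cite{H-78} improved the trivial bound $1$ to $0.9998\ldots$, and Ermers \cite{E-90} lowered this to $0.9991\ldots$. We know of no better bound valid for all $n$; for recent work on the conjecture see \cite{AM-21}, \cite{ILV-26}, \cite{LZ-26}, \cite{M-26}. Our main result falls short of $2/e$, but it removes more than two thirds of the gap.

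\begin{theorem}\label{Thm1.1}
For every $n\ge1$ we have $M_n<0.82$.
\end{theorem}

The proof has a parallel in the work of Erd\'elyi, Hardin and Saff \cite{EHS-13}. They consider a polynomial $q$ of degree $n$ with all its zeros on the unit circle $\mathbb T$. Its argument turns with speed $n/2$, so that
\begin{equation}\label{EHS}
|q'(e^{it})|^2=\left(\frac n2\right)^2R(t)^2+R'(t)^2\,,\qquad R(t):=|q(e^{it})|\,.
\end{equation}
From \eqref{EHS} and a count of zeros they obtain Khrushchev's inverse Bernstein inequality \cite{K-09}, a lower bound for $|q'|$ on all of $\mathbb T$. They then solve an extremal problem by applying that bound to an extremal polynomial. We show that an extremal function for $M_n$ obeys an inequality of the same kind, and that this forces it to be small just inside $\mathbb T$.

By the theorems of Montel and Hurwitz, $\mathcal B\cup\{0\}$ is compact. Since $M_n>0$, there is an $f\in\mathcal B$ with $a_n=M_n$. We call such an $f$ \emph{extremal}. Put
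$$H(z,\zeta):=\frac{\zeta+z}{\zeta-z}=1+2\sum_{k\geq 1}\zeta^{-k}z^k\,,\qquad \zeta\in\mathbb T\,.$$
The following description is known (see \cite{HSZ-77}, \cite{MSUV-15}); we include its short proof.

\begin{lemma}\label{Lemma1.2}
If $f$ is extremal, then
$$T(z):=a_n+\sum_{k=1}^n\left(a_{n-k}z^{-k}+\overline{a}_{n-k}z^k\right)$$
is nonnegative on $\mathbb T$, and
\begin{equation}\label{atomic}
f=e^{i\beta}e^{-g}\,,\qquad g(z)=\sum_{j=1}^N\lambda_jH(z,\zeta_j)\,,
\end{equation}
where $\beta\in\mathbb R$, $1\le N\le n$, $\lambda_j>0$, and $\zeta_1,\ldots,\zeta_N\in\mathbb T$ are distinct zeros of $T$.
\end{lemma}

\begin{proof}
By Herglotz's theorem, $f=e^{i\beta}e^{-g}$ with $g=\int H(\cdot,\zeta)\,d\mu(\zeta)$ for a finite positive measure $\mu$ on $\mathbb T$. Since $a_n\ne0$, we have $\mu\neq0$. For $\zeta\in\mathbb T$, the $n$th coefficient of $fH(\cdot,\zeta)$ has real part $T(\zeta)$.

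For $s\ge0$ the function $fe^{-sH(\cdot,\zeta)}$ is in $\mathcal B$, and its $n$th coefficient has real part $M_n-sT(\zeta)+O(s^2)$. Hence $T(\zeta)\ge0$. The function $fe^{-sg}$ is in $\mathcal B$ for all $s>-1$, and the same reasoning gives $\int T\,d\mu=0$. Thus $\mu$ is carried by the zeros of $T$ on $\mathbb T$. These zeros have even order and $T\not\equiv0$, so there are at most $n$ of them.
\end{proof}

In particular, $f$ is analytic and unimodular on $\mathbb T\setminus\{\zeta_1,\ldots,\zeta_N\}$. By the Fej\'er--Riesz theorem, $T=|q|^2$ on $\mathbb T$ for some polynomial $q(z)=\sum_{k=0}^nq_kz^k$.

\begin{theorem}\label{Thm1.3}
Let $f$ be extremal and let $q$ be as above. Then
\begin{equation}\label{main}
|f'(z)|\ge\frac n2+\frac2n\left|\frac{zq'(z)}{q(z)}-\frac n2\right|^2\,,\qquad z\in\mathbb T\,,\quad q(z)\ne0\,.
\end{equation}
\end{theorem}

When all zeros of $q$ lie on $\mathbb T$, the right-hand side is $(2/n)|q'/q|^2$, split into its two parts as in \eqref{EHS}. We make no assumption on the zeros of $q$.

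\begin{proof}
Set
$$D(z):=\frac{zf'(z)}{f(z)}=-\sum_{j=1}^N\frac{2\lambda_j\zeta_jz}{(\zeta_j-z)^2}\,.$$
On $\mathbb T$ we have $\zeta z/(\zeta-z)^2=-|z-\zeta|^{-2}$, and so
\begin{equation}\label{riesz}
|f'(z)|=D(z)=\sum_{j=1}^N\frac{2\lambda_j}{|z-\zeta_j|^2}\,,\qquad z\in\mathbb T\setminus\{\zeta_1,\ldots,\zeta_N\}\,.
\end{equation}
Since $T$ vanishes at least to second order at each $\zeta_j$, the product $DT$ is a Laurent polynomial, and it is real on $\mathbb T$. Near the origin $z^nT(z)=f(z)+O(z^{n+1})$, whence
$$z^nD(z)T(z)=zf'(z)+O(z^{n+1})\,.$$
Thus the coefficient of $z^{-k}$ in $DT$ is $(n-k)a_{n-k}$ for $0\le k\le n$, and is zero for $k>n$. The coefficients of the positive powers are the conjugates of these. In other words, $DT$ arises from $T$ by multiplying the coefficient of $z^k$ by $n-|k|$. Therefore
\begin{equation}\label{fejer}
D(z)|q(z)|^2=\sum_{k,l=0}^n(n-|k-l|)\,q_k\overline q_l\,z^{k-l}\,,\qquad z\in\mathbb T\,.
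\end{equation}

Let $p_m(z):=\sum_{k=0}^mq_kz^k$. For $0\le k,l\le n$, exactly $n-|k-l|$ of the integers $m=0,\ldots,n-1$ satisfy either $k,l\le m$ or $k,l>m$. Hence, on $\mathbb T$, \eqref{fejer} becomes
$$D|q|^2=\sum_{m=0}^{n-1}\left(|p_m|^2+|q-p_m|^2\right)=\frac n2\,|q|^2+\frac12\sum_{m=0}^{n-1}|2p_m-q|^2\,.$$
Since
$$\sum_{m=0}^{n-1}(2p_m(z)-q(z))=\sum_{k=0}^n(n-2k)q_kz^k=nq(z)-2zq'(z)\,,$$
the Cauchy--Schwarz inequality yields
$$D|q|^2\ge\frac n2\,|q|^2+\frac1{2n}\,|nq-2zq'|^2\,.$$
Together with \eqref{riesz}, this is \eqref{main}.
\end{proof}

\begin{corollary}\label{Cor1.4}
If $f$ in \eqref{atomic} is extremal, then $|f'|\ge n/2$ on $\mathbb T\setminus\{\zeta_1,\ldots,\zeta_N\}$, and $\lambda_j\ge1/n$ for every $j$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{main} by continuity. For the second, multiply \eqref{main} by $|z-\zeta_j|^2$ and let $z\to\zeta_j$ along $\mathbb T$. By \eqref{riesz} we get $2\lambda_j\ge2\nu_j^2/n$, where $\nu_j\ge1$ is the order of the zero of $q$ at $\zeta_j$.
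\end{proof}

Both bounds are attained by $F_n$. In view of \eqref{riesz}, the first is a lower bound for the minimum of a Riesz $2$-potential on $\mathbb T$. The next section shows that such a potential must be much larger than its minimum on a sizable part of the circle.

\section{Riesz potentials of unequal charges on $\mathbb T$}

Let $\zeta_j=e^{it_j}$, $j=1,\ldots,N$, be distinct points of $\mathbb T$, let $\lambda_j>0$, and set
\begin{equation}\label{potent}
W(t):=\sum_{j=1}^N\frac{2\lambda_j}{|e^{it}-\zeta_j|^2}=\sum_{j=1}^N\frac{\lambda_j}{2\sin^2((t-t_j)/2)}\,.
\end{equation}
The following estimate does not depend on the number, the positions, or the sizes of the charges.

\begin{theorem}\label{Thm2.1}
Suppose that $W(t)\ge v>0$ for all real $t$. Then
\begin{equation}\label{trunc}
\frac1{2\pi}\int_0^{2\pi}\min\{W(t),c\}\,dt\ge\frac{4c}\pi\arctan\sqrt{\frac vc}\,,\qquad c>v\,.
\end{equation}
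\end{theorem}

For equal charges at the $N$th roots of unity, $W(t)=v/\sin^2(Nt/2)$ with $v=\min W$, and the left-hand side of \eqref{trunc} is
$$\frac2\pi\left(c\arcsin\sqrt{v/c}+\sqrt{v(c-v)}\right).$$
The ratio of the two sides then tends to $1$ as $c\to v$ and as $c\to\infty$.

\subsection{Proof of Theorem \ref{Thm2.1}}
Let $\mathbb C_+$ be the open upper half-plane. We extend $W$ to complex arguments by the last expression in \eqref{potent}, and we define
$$\psi(z):=\sum_{j=1}^N\lambda_j\cot\frac{z-t_j}2\,,\qquad K(z):=\sum_{j=1}^N\sum_{k\in\mathbb Z}\frac{2\lambda_j}{|z-t_j-2\pi k|^2}\,.$$
The partial fraction expansion of the cotangent gives
\begin{equation}\label{partial}
W(z)=-\psi'(z)=\sum_{j=1}^N\sum_{k\in\mathbb Z}\frac{2\lambda_j}{(z-t_j-2\pi k)^2}
\end{equation}
and
\begin{equation}\label{impsi}
\operatorname{Im}\psi(z)=-K(z)\operatorname{Im}z\,,\qquad |W(z)|\le K(z)\,,\qquad z\in\mathbb C_+\,.
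\end{equation}
Fix $c>v$ and put
$$\Phi(z):=z+\frac{\psi(z)}{c}\,.$$
Maps of this form were used by Biane \cite{B-97} to study free convolution with a semicircle law. The next lemma is a periodic version of his inversion result, which we prove by counting zeros.

\begin{lemma}\label{Lemma2.2}
For each $w\in\mathbb C_+$, the equation $\Phi(z)=w$ has exactly one solution $z=\omega(w)$ in $\mathbb C_+$. The function $\omega$ is analytic, and
$$\omega(w+2\pi)=\omega(w)+2\pi\,,\qquad \operatorname{Im}\omega(w)>\operatorname{Im}w\,,\qquad |W(\omega(w))|<c\,.$$
\end{lemma}

\begin{proof}
Let $0<\delta<\operatorname{Im}w$, and consider the functions
$$z-w+s\,\psi(z)/c\,,\qquad 0\le s\le1\,,$$
on the region $\{\operatorname{Im}z\ge\delta,\ |z|\le\rho\}$. On the straight part of the boundary they have negative imaginary part, by \eqref{impsi}. For large $\rho$ they do not vanish on the circular part, because $\psi$ is bounded on $\{\operatorname{Im}z\ge\delta\}$. By the argument principle they all have the same number of zeros in the region, and for $s=0$ this number is one.

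Letting $\rho\to\infty$ and $\delta\to0$, we see that $\Phi-w$ has exactly one zero in $\mathbb C_+$, and that it is simple. Hence $\omega$ is analytic. The first relation follows from uniqueness, since $\psi$ has period $2\pi$. For $z=\omega(w)$, \eqref{impsi} gives
$$\operatorname{Im}w=(1-K(z)/c)\operatorname{Im}z\,,$$
so $\operatorname{Im}z>\operatorname{Im}w$ and $|W(z)|\le K(z)<c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2.1}]
Since $W(z)\to0$ uniformly as $\operatorname{Im}z\to\infty$, Lemma~\ref{Lemma2.2} shows that
$$S(e^{iw}):=W(\omega(w))/c\,,\qquad w\in\mathbb C_+\,,$$
defines an analytic map $S:\mathbb D\to\mathbb D$ with $S(0)=0$.

Let $E:=\{t\in\mathbb R:W(t)<c\}$ and $a:=v/c$. Near a point $t\in E$, the function $\Phi$ is analytic, is real on the real axis, and has $\Phi'(t)=1-W(t)/c>0$. Its local inverse therefore maps points of $\mathbb C_+$ near $\Phi(t)$ into $\mathbb C_+$, and so agrees with $\omega$ there. Thus
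$$\lim_{y\to0+}\omega(\Phi(t)+iy)=t\,,\qquad t\in E\,.$$
This has two consequences. First, $S$ has the radial limit $W(t)/c\in[a,1)$ at $e^{i\Phi(t)}$. Second, $\Phi$ is one-to-one on $E$. As $\Phi(t+2\pi)=\Phi(t)+2\pi$, the map $t\mapsto e^{i\Phi(t)}$ is one-to-one on $E\cap[0,2\pi)$. Its image $\Gamma\subset\mathbb T$ therefore has length
\begin{equation}\label{length}
|\Gamma|=\int_{E\cap[0,2\pi)}\Phi'(t)\,dt=2\pi-\frac1c\int_0^{2\pi}\min\{W(t),c\}\,dt\,.
\end{equation}

Now let $h$ be the harmonic measure of the slit $[a,1)$ in $\mathbb D\setminus[a,1)$; explicitly, with principal branches,
$$h(z):=1-\frac4\pi\operatorname{Re}\,\arctan\sqrt{\frac{a-z}{1-az}}\,.$$
Set $h=1$ on the slit. Then $h$ is continuous in $\mathbb D$, satisfies $0\le h\le1$, and is harmonic off the slit. It is therefore superharmonic in $\mathbb D$, and so is $h\circ S$. Since $h\circ S$ has radial limit $1$ on $\Gamma$, Fatou's lemma gives
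$$\frac{|\Gamma|}{2\pi}\le\liminf_{r\to1-}\frac1{2\pi}\int_0^{2\pi}h(S(re^{i\theta}))\,d\theta\le h(0)=1-\frac4\pi\arctan\sqrt a\,.$$
Combining this with \eqref{length}, we obtain \eqref{trunc}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1.1}}
Let $f$ be extremal, and form $W$, $\psi$ and $K$ from the points and masses in \eqref{atomic}. By \eqref{riesz} and Corollary~\ref{Cor1.4},
$$U(t):=\frac2n\,W(t)\ge1\,.$$
The lower bound for the masses lets us pass from $\mathbb T$ to a smaller circle. Define
$$\Psi(u):=\exp\left(-\frac{9u}{81+u}\right),\qquad u\ge1\,.$$

\begin{lemma}\label{Lemma2.3}
We have
$$M_n\le\frac{e^{2/9}}{2\pi}\int_0^{2\pi}\Psi(U(t))\,dt\,.$$
\end{lemma}

\begin{proof}
Let $\eta>0$, and let $t\in\mathbb R$ not be a pole of $W$. Since $g(e^{iz})=i\psi(z)$, \eqref{impsi} gives
$$-\log|f(e^{-\eta}e^{it})|=\eta K(t+i\eta)\,.$$
For any pole $x=t_j+2\pi k$, \eqref{partial} and $\lambda_j\ge1/n$ imply $W(t)\ge2/(n(t-x)^2)$. Hence
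$$(t-x)^2+\eta^2\le(t-x)^2\left(1+\tfrac12n\eta^2W(t)\right).$$
Using this in each term of $K(t+i\eta)$, we find
$$-\log|f(e^{-\eta}e^{it})|\ge\frac{\eta W(t)}{1+\frac12n\eta^2W(t)}\,.$$
For $\eta=2/(9n)$ the right-hand side is $9U(t)/(81+U(t))$. The lemma now follows from Cauchy's estimate
$$a_n\le\frac{e^{n\eta}}{2\pi}\int_0^{2\pi}|f(e^{-\eta}e^{it})|\,dt\,.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Theorem~\ref{Thm2.1}, with $v=n/2$ and $c=nu/2$, says that
\begin{equation}\label{mu}
\frac1{2\pi}\int_0^{2\pi}\min\{U(t),u\}\,dt\ge m(u):=\frac{4u}\pi\arctan\frac1{\sqrt u}\,,\qquad u>1\,.
\end{equation}
Note that $m(1)=1$. The function $\Psi$ is decreasing, and it is convex because $\log\Psi(u)=-9+729/(81+u)$ is convex. Take the nodes $1=u_0<u_1<\cdots<u_{14}$ of Table~\ref{tab1}, and put
$$s_i:=\frac{\Psi(u_{i-1})-\Psi(u_i)}{u_i-u_{i-1}}\,,\quad 1\le i\le14\,,\qquad s_{15}:=0\,.$$
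Then $s_1\ge s_2\ge\cdots\ge s_{15}$, and
$$\Psi(u)\le\Psi(1)-\sum_{i=1}^{14}(s_i-s_{i+1})\left(\min\{u,u_i\}-1\right),\qquad u\ge1\,.$$
Indeed, the right-hand side is the piecewise linear interpolant of $\Psi$ at the nodes, continued as a constant beyond $u_{14}$. We substitute $u=U(t)$, integrate, apply \eqref{mu}, and sum by parts. This gives
$$\frac1{2\pi}\int_0^{2\pi}\Psi(U(t))\,dt\le\Psi(1)-\sum_{i=1}^{14}d_i\,,\qquad d_i:=s_i\left(m(u_i)-m(u_{i-1})\right).$$
By Table~\ref{tab1}, $\Psi(1)<0.89606$ and $\sum d_i\ge0.23978$. Since $e^{2/9}<1.24885$, Lemma~\ref{Lemma2.3} yields
$$M_n<1.24885\cdot0.65628<0.8196\,.$$
\end{proof}

\begin{table}[bth]
\begin{center}
\begin{tabular}{|r|c|c|r|c|}
\hline
$i$ & $\sqrt{u_i}$ & $\Psi(u_i)$ & $m(u_i)$ & $d_i\geq$\\
\hline
0 & 1 & 0.896053 & 1.00000 & \\
1 & 1.25 & 0.843390 & 1.34235 & 0.03205\\
2 & 1.5 & 0.784081 & 1.68450 & 0.02951\\
3 & 2 & 0.654732 & 2.36134 & 0.05002\\
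4 & 2.5 & 0.524820 & 3.02797 & 0.03849\\
5 & 3 & 0.406570 & 3.68699 & 0.02833\\
6 & 3.5 & 0.306571 & 4.34069 & 0.02011\\
7 & 4 & 0.226607 & 4.99066 & 0.01385\\
8 & 4.5 & 0.165299 & 5.63796 & 0.00933\\
9 & 5 & 0.119715 & 6.28330 & 0.00619\\
10 & 6 & 0.062710 & 7.56986 & 0.00666\\
11 & 7 & 0.033631 & 8.85278 & 0.00286\\
12 & 8 & 0.018828 & 10.13336 & 0.00126\\
13 & 10 & 0.006927 & 12.69021 & 0.00084\\
14 & 15 & 0.001337 & 19.07037 & 0.00028\\
\hline
\end{tabular}
\end{center}
\caption{The nodes used in the proof of Theorem~\ref{Thm1.1}. The values of $\Psi$ and $m$ are rounded to the last place shown, and those of $d_i$ are rounded down.}\label{tab1}
\end{table}

\section{Comments on the conjectured constant}

No choice of the radius in Lemma~\ref{Lemma2.3} can produce $2/e$, since Cauchy's estimate discards the argument of $z^{-n}f(z)$. Numerically, it gives only about $0.8$ for $F_n$ itself. Most of the remaining loss is therefore in that step, and not in Theorem~\ref{Thm2.1}.

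Many conditions equivalent to the conjecture are listed in \cite{MSUV-15}. By the work of Agler and McCarthy \cite{AM-21} and of Lei and Zhang \cite{LZ-26}, it would suffice to prove that $N=n$ in \eqref{atomic}. MacDonald \cite{M-26} obtains sufficient conditions for $N=n$ from a variational formula and a sharp estimate related to Lax's inequality. Theorem~\ref{Thm1.3} and the criterion below may overlap with his results, and we claim no priority for them.

The criterion follows by comparing Corollary~\ref{Cor1.4} with a polarization bound for the potential \eqref{riesz}. For equal charges that bound is due to Ambrus, Ball and Erd\'elyi \cite{ABE-13}.

\begin{theorem}\label{Thm3.1}
If $f$ in \eqref{atomic} is extremal, then
$$|f(0)|\le e^{-n/N}\le1/e\,.$$
If $|f(0)|=1/e$, then $f(z)=\alpha F_n(\gamma z)$ with $|\alpha|=|\gamma|=1$, and so $M_n=2/e$.
\end{theorem}

\begin{proof}
Put $\Lambda:=\sum\lambda_j=-\log|f(0)|$. Between consecutive poles, $\psi$ decreases from $+\infty$ to $-\infty$. Hence the rational function $g$ of degree $N$ has $N$ simple zeros $\xi_1,\ldots,\xi_N$ on $\mathbb T$, and no others. Recall that $D(z)=-zg'(z)$. Comparing residues, and using $g(0)=\Lambda=-g(\infty)$, we get
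$$\frac1{g(z)}=\sum_{k=1}^N\frac{H(z,\xi_k)}{2D(\xi_k)}\,.$$
At $z=0$, Corollary~\ref{Cor1.4} gives $1/\Lambda\le N/n$, which is the first assertion.

Suppose that $\Lambda=1$. Then $N=n$, and $\lambda_j=1/n$ for all $j$ by Corollary~\ref{Cor1.4}. So $q$ is a constant multiple of $\prod(z-\zeta_j)$, and $n-2zq'/q=ng$. Since $g$ is purely imaginary on $\mathbb T$, \eqref{main} says that the rational function
$$D-\frac n2\,(1-g^2)$$
is nonnegative on $\mathbb T$. Its double poles at the points $\zeta_j$ cancel, and a simple pole would force a change of sign. It has no other poles and is bounded at infinity, so it is constant. Its value at the origin is $0$.

Therefore $b:=(g-1)/(g+1)$ satisfies $zb'=nb$. Since $|b|=1$ on $\mathbb T$, the function $b$ is a unimodular multiple of $z^n$, and comparison with \eqref{model} gives the stated form of $f$.
\end{proof}

\end{document}
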